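\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{def*}{Definition}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bT}{\mathbf{T}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Robin problem for the focusing nonlinear Schr\"odinger equation with non-decaying data: large-time behavior near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation on the half-line with a Robin boundary condition and non-decaying initial data. We introduce a class of ``outgoing'' data, which is not tied to a particular background and contains all $H^1$ perturbations of a receding plane wave. For these data we prove that near the boundary the solution converges to an explicit finite multi-breather, with no genericity assumptions on the spectrum. For an incoming plane wave, in an explicit range of parameters, the limit is a cnoidal standing wave or a two-frequency state, according to the sign of the Robin parameter.
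\end{abstract}

\section{Introduction}

The inverse scattering method linearizes an initial boundary value (IBV) problem only when the unknown boundary values can be removed from the spectral data. For the nonlinear Schr\"odinger (NLS) equation, the Robin condition has this property. One may either continue the initial data to the whole line by a B\"acklund transformation \cite{T91,BB12,DP11} or use a symmetry of the $t$-equation of the Lax pair \cite{FIS05,IS13}. For decaying data, both ways lead to a Riemann--Hilbert (RH) problem. Its steepest descent analysis gives the large-time asymptotics for generic data in weighted spaces \cite{DP11,LL23}.

For non-decaying data on the whole line, global solvability has recently been proved in wide classes \cite{KWXZ26,A26}. The large-time results require much more: the data approach plane waves rapidly, and the discrete spectrum is absent or finite and simple \cite{BV07,BKS11,BLM21,BLS21}.

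On the half-line, the closest work is that of Kamvissis, Shepelsky and Zielinski \cite{KSZ15}. They constructed a RH problem for the IBV problem
\begin{equation}\label{ibv}
\begin{aligned}
&\ii u_t+u_{xx}+2|u|^2u=0, && x>0,\ t>0,\\
&u(x,0)=u_0(x), && x>0,\\
&u_x(0,t)+qu(0,t)=0, && t>0,
\end{aligned}
\end{equation}
where $q\ne0$ is real and $u_0$ rapidly approaches $\alpha\ee^{-2\ii\beta x}$, $\alpha>0$, assuming finitely many simple eigenvalues. Their asymptotic theorem concerns the exact plane wave with $\beta<0$ and $q>0$, for which a stationary soliton forms at the boundary. The shock case $\beta>0$ is discussed there without proof.

Here we determine the behavior of solutions of (\ref{ibv}) as $t\to\infty$ for bounded $x$. The results are as follows.
\begin{enumerate}
\item[(i)] If the spectral functions of $u_0$ behave \emph{in the first quadrant} like those of a decaying function, then the solution converges to an explicit multi-breather (Theorem \ref{main}). No background is prescribed. Infinitely many eigenvalues, multiple eigenvalues and spectral singularities are allowed. Meromorphic continuation to that quadrant is also necessary for the boundary values to approach a breather (Proposition \ref{converse}).
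\item[(ii)] The problem is globally solvable for every $H^1$ perturbation of a plane wave (Theorem \ref{global}). For $\beta<0$ all these data are covered by (i). For the exact plane wave, the eigenvalue and the amplitude of the limit are found in closed form (Theorem \ref{rare}).
\item[(iii)] In the shock case with $4\alpha^2<4\beta^2+q^2$, the solution converges to a cnoidal standing wave if $q<0$ and acquires a second, explicit frequency if $q>0$ (Theorem \ref{shock}).
\end{enumerate}
We obtain no rate of convergence, and we do not treat the rays $x/t=\mathrm{const}>0$, which the statement in \cite{KSZ15} also addresses.

The spectral data in (i) are too rough for the usual steepest descent analysis. Instead, we combine the Robin symmetry with the two-constants theorem to bound the eigenfunctions uniformly in $t$. We then show that their limit points solve a model problem, and return to $u$ by a stability estimate.

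Several ingredients are borrowed. The symmetry and the global relation come from \cite{FIS05}. For Weyl functions and their evolution see \cite{SSR13}. Pairs of Hardy functions without a common inner factor were used as half-line scattering data in \cite{Ts05}, and renormalized Jost solutions for $L^2$ potentials in \cite{D04}. The study of limit points is in the spirit of \cite{R11}, and the shock case uses a $g$-function \cite{DVZ94}. The classical facts on Hardy spaces that we need are in \cite{G07}.

\section{The Weyl function formalism for the IBV problem with non-decaying initial data}

Let $H^1_{\rm ul}$ be the space of functions on $[0,\infty)$ with $\sup_x\|f\|_{H^1(x,x+1)}<\infty$. By a \emph{solution} of (\ref{ibv}) we mean a continuous function $u$ such that $u(\cdot,0)=u_0$, the norm $\|u(\cdot,t)\|_{H^1_{\rm ul}}$ is locally bounded in $t$, and
$$
\ii\frac{\dd}{\dd t}\int_0^\infty u\chi\,\dd x=\int_0^\infty(u_x\chi_x-2|u|^2u\chi)\,\dd x-qu(0,t)\chi(0)
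$$
for all $\chi\in C_c^\infty[0,\infty)$. No bound uniform in $t$ is assumed.

We write $v(t):=u(0,t)$ and $f^*(k):=\overline{f(\bar k)}$. The open quadrants are $I,\dots,IV$, the identity matrix is $E$, and its columns are $\be_1,\be_2$. The Lax pair is
\begin{align}
\Psi_x+\ii k\sigma_3\Psi&=U\Psi, & U&=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix},\label{lax1}\\
\Psi_t+2\ii k^2\sigma_3\Psi&=V\Psi, & V&=2kU+\ii\begin{pmatrix}|u|^2&u_x\\ \bar u_x&-|u|^2\end{pmatrix}.\label{lax2}
\end{align}
Let $F(x,t,k)$ solve (\ref{lax1}) with $F(0,t,k)=E$. Since $U$ is skew-Hermitian, $\|F\|\le\ee^{|\Im k|x}$.

Fix $t$ and omit it from the notation. Consider the Riccati equation for $\mu=\Psi_1/\Psi_2$ in the form
$$
\mu(x,k)=-\int_0^\infty\ee^{2\ii ky}\,(u+\bar u\mu^2)(x+y)\,\dd y .
$$
For $\Im k\ge1$, integration by parts shows that the linear term is $u(x)/(2\ii k)+O(|k|^{-1}(\Im k)^{-1/2})$. Hence for $\Im k\ge 1$ and $|k|$ large, depending only on $\|u\|_{H^1_{\rm ul}}$, the contraction principle gives a solution analytic in $k$. Uniformly in $x$,
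\begin{equation}\label{mu}
\mu=O(1/k),\qquad 2\ii k\mu(x,k)\to u(x)\quad\text{as }\Im k\to\infty .
\end{equation}
The \emph{Weyl function} of $u$ is $m(k):=\mu(0,k)$, together with its continuations. We have
\begin{equation}\label{psi}
\psi(x,k):=\ee^{-\ii kx}F(x,k)\binom{m}{1}=\binom{\mu}{1}\exp\Big(-\int_0^x\bar u\mu\,\dd y\Big).
\end{equation}
The solution $\ee^{\ii kx}\psi$ decays exponentially. Since Wronskians are constant, any solution that is bounded along a sequence $x\to\infty$ is a multiple of it.

\begin{lem}\label{stab}
Let the Weyl functions $m,\tilde m$ of $u,\tilde u\in H^1_{\rm ul}$ be analytic for $\Im k\ge\kappa$, where $\kappa\ge1$. Let $\|\cdot\|_\kappa$ be the $L^2$ norm on the line $\Im k=\kappa$. Then
$$
\|u-\tilde u\|_{L^2(0,L)}\le C\|m-\tilde m\|_\kappa ,
$$
where $C$ depends only on $L$, $\kappa$ and a bound for $\|\tilde m\|_\kappa$.
\end{lem}

\begin{proof}
Put $\Delta=\psi-\tilde\psi$ and $f=u-\tilde u$. On the line, (\ref{lax1}) gives
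$$
\partial_x|\Delta|^2\le4\kappa|\Delta|^2+2\Re(f\bar\Delta_1)+2|f|\,|\tilde\psi-\be_2|\,|\Delta| .
$$
Closing the contour upward and using (\ref{mu}) and (\ref{psi}), we find that the principal value integral of $\Delta_1$ over the line is $-\pi f(x)/2$. The truncated integrals are bounded for $x\le L$. Therefore
$$
\|\Delta(x)\|_\kappa^2+\pi\int_0^x|f|^2\le\|m-\tilde m\|^2_\kappa+\int_0^x\big(4\kappa\|\Delta\|_\kappa^2+2|f|\,\|\tilde\psi-\be_2\|_\kappa\|\Delta\|_\kappa\big).
$$
Applied to the pair $(\tilde u,0)$, this gives $\|\tilde\psi-\be_2\|_\kappa\le\ee^{2\kappa x}\|\tilde m\|_\kappa$. Young's and Gronwall's inequalities finish the proof.
\end{proof}

From now on $m(k;t)$ is the Weyl function of $u(\cdot,t)$, and $m(k):=m(k;0)$. At $x=0$, the Robin condition turns (\ref{lax2}) into
\begin{equation}\label{T}
T_t=\begin{pmatrix}-2\ii k^2+\ii|v|^2&(2k-\ii q)v\\-(2k+\ii q)\bar v&2\ii k^2-\ii|v|^2\end{pmatrix}T,\qquad T(0,k)=E .
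\end{equation}
The matrix $T(t,k)$ is entire in $k$ and $\det T=1$. Taking the Hermitian part of the coefficient gives
\begin{equation}\label{growth}
\|T(t,k)\|\le\exp\Big(2t|\Im k^2|+2|\Im k|\int_0^t|v|\Big).
\end{equation}
The global relation takes the following form.

\begin{lem}\label{gr}
For fixed $t$, $\Im k\ge1$ and $|k|$ large,
$$
\ee^{-2\ii k^2t}T(t,k)\binom{m(k)}{1}=c(t,k)\binom{m(k;t)}{1},
$$
where $c$ is bounded in $k$ and $c\to1$ as $\Im k\to\infty$.
\end{lem}

\begin{proof}
Mollify $u$ in time over $(t,t+\epsilon)$. The result satisfies the Robin condition exactly. It satisfies the NLS equation classically, up to an error that tends to $0$ locally uniformly. Passing to the limit in the compatibility relation, we get for almost every $x$
$$
F(x,t,k)T(t,k)=T^x(t,k)F(x,0,k),
$$
where $T^x$ solves (\ref{lax2}) at the point $x$ and $T^x(0,k)=E$. Along a suitable sequence $x\to\infty$ the integrals $\int_0^t|u_x(x,\tau)|\dd\tau$ are bounded, and hence so are the matrices $T^x$. Thus $T(m,1)^\top$ is proportional to $(m(k;t),1)^\top$. By (\ref{T}),
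$$
c=\exp\Big(-\int_0^t\big(\ii|v|^2+(2k+\ii q)\bar v\,m(k;\tau)\big)\dd\tau\Big),
$$
and the claim follows from (\ref{mu}).
\end{proof}

\section{Uniform estimates for Robin boundary condition}

Equation (\ref{T}) has the symmetries \cite{FIS05}
\begin{equation}\label{sym}
T^*=\sigma_2T\sigma_2,\qquad T(t,-k)=N(k)T(t,k)N^{-1}(k),\qquad N(k)=\diag\Big\{\frac{\ii q+2k}{\ii q-2k},1\Big\}.
\end{equation}
Consequently $(Tf)^\flat=Tf^\flat$ for any vector function $f(k)$, where
$$
f^\flat(k):=\big((2k-\ii q)\overline{f_2(-\bar k)},\ (2k+\ii q)\overline{f_1(-\bar k)}\big)^\top .
$$
In particular, at $k=\ii\zeta$ the matrix $T$ preserves the form
\begin{equation}\label{form}
-\ii\det(f^\flat,f)=(2\zeta-q)|f_2|^2-(2\zeta+q)|f_1|^2 ,
\end{equation}
which is definite for $0\le\zeta<|q|/2$. For real $k$, $T$ is unitary. So for each $\zeta_0<|q|/2$,
\begin{equation}\label{bdd}
\sup_{t\ge0}\|T(t,k)\|\le C,\qquad k\in\mathbb R\cup\ii[0,\zeta_0].
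\end{equation}

\begin{def*}
A function $u_0\in H^1_{\rm ul}$ is \emph{outgoing} if there are a domain $\Omega\subset\mathbb C_+$ and a bounded analytic vector $s=(b,a)^\top$ on $\Omega$ such that
\begin{itemize}
\item $\Omega$ contains $I$, the ray $\ii[|q|/2,\infty)$ and a half-plane $\Im k>\kappa_0$;
\item $m=b/a$ for large $\Im k$;
\item $s-\be_2$ belongs to the Hardy space $H^2(\Im k>\kappa_0)$, and its boundary values belong to $L^2(0,\infty)$.
\end{itemize}
We call $u_0$ \emph{regular} if, moreover, $s=\be_2+s_1/k+O(k^{-2})$ as $k\to\infty$ in $I$, with a constant vector $s_1$.
\end{def*}

Waves with spectral parameter $k$ travel with velocity $-4\Re k$. So the definition leaves the waves that move away from the boundary essentially unrestricted.

Let $u$ be a global solution with outgoing data. The functions $a$ and $b$ have finitely many common zeros on the ray $\ii[|q|/2,\infty)$, and we remove them by a rational factor. The function
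\begin{equation}\label{W}
W(\zeta):=(2\zeta-q)|a(\ii\zeta)|^2-(2\zeta+q)|b(\ii\zeta)|^2
\end{equation}
is real-analytic near $[|q|/2,\infty)$, and $W\sim2\zeta$ at infinity. Fix $\zeta_0\in(0,|q|/2)$ with $\ii[\zeta_0,\infty)\subset\Omega$ and $W(\zeta_0)\ne0$. Let $Q(k)$ be the product of the factors $(k-\ii\zeta)/(k+\ii)$ over the finitely many zeros $\zeta>\zeta_0$ of $W$, counted with multiplicity. For small $\epsilon>0$, the set $\Omega$ contains both
$$
\Omega_\epsilon:=\{k\in\mathbb C_+:\ -\pi/2<\arg(k-\ii\zeta_0)<\pi/2+\epsilon\}
$$
and the ray $\Gamma=\{\arg(k-\ii\zeta_0)=\pi/2+\epsilon\}$. Define
$$
\varphi(t,k):=\ee^{-2\ii k^2t}T(t,k)s(k).
$$

\begin{lem}\label{apriori}
There is a constant $C$, independent of $t\ge0$, such that
$$
|\varphi(t,k)|\le C\quad\text{in }\Omega_\epsilon,\qquad \|Q(k)\ee^{2\ii k^2t}T(t,k)\|\le C\quad\text{in }\bar I .
$$
\end{lem}

\begin{proof}
Fix $t$ and let $K=\sup_{\Omega_\epsilon}|\varphi|$. Then $1\le K<\infty$. For $\Im k\ge1$ this follows from Lemma \ref{gr}. In the half-strip $\Re k>0$, $0<\Im k<1$ it follows from (\ref{growth}) and the Phragm\'en--Lindel\"of principle.

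By (\ref{bdd}), $|\varphi|\le C$ on $\partial\Omega_\epsilon\setminus\Gamma$. The harmonic measure of $\Gamma$ is at most $(\arg(k-\ii\zeta_0)+\pi/2)/(\pi+\epsilon)$. Hence the two-constants theorem gives
$$
|\varphi|\le CK^\theta\quad\text{in }\bar I,\qquad\theta=\frac{\pi}{\pi+\epsilon}<1 .
$$
For $k=\ii\zeta$ with $\zeta\ge\zeta_0$, the symmetry gives $T=((Ts)^\flat,Ts)\,(s^\flat,s)^{-1}$. By (\ref{form}), $\|T\|\le CK^\theta\zeta/|W(\zeta)|$ there. Thus
$$
\|Q\ee^{2\ii k^2t}T\|\le CK^\theta
$$
on $\partial I$. By (\ref{growth}) and the Phragm\'en--Lindel\"of principle, the same bound holds in $I$.

The mirror image $-\bar\Gamma$ lies in $\bar I$ and stays away from $\ii|q|/2$ and from the zeros of $Q$. So (\ref{sym}) gives $|\varphi|\le CK^\theta$ on $\Gamma$. By the maximum principle, $K\le CK^\theta$ with $C$ independent of $t$. Hence $K\le C^{1/(1-\theta)}$.
\end{proof}

\begin{lem}\label{compact}
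For some $\kappa$, the family $\{\varphi(t,\cdot)-\be_2\}_{t\ge0}$ is relatively compact in $H^2(\Im k>\kappa)$, and $|\varphi_2|\ge1/2$ for $\Im k\ge\kappa$. If $u_0$ is regular, then $2\ii k\,m(k;t)\to v(t)$ as $k\to\infty$ along $\arg k=\pi/4$, uniformly in $t$.
\end{lem}

\begin{proof}
Take $R$ large. For $|k|>R$ put $G=\varphi$ in $I$ and $G=\ee^{-2\ii k^2t}T\be_2$ in $II$. Extend $G$ to $\mathbb C_-$ by $G(-k)=N(k)G(k)$. By Lemma \ref{apriori} and (\ref{sym}), the following hold uniformly in $t$:
\begin{itemize}
\item $G$ is bounded;
\item its jumps on $(R,\infty)$ and $\ii(R,\infty)$ are $O(|s-\be_2|)$, and the other two jumps are their images under the symmetry;
\item $\varphi-G=O(|s-\be_2|)$ in $II\cap\{\Im k>R\}$.
\end{itemize}
For fixed $t$, Lemma \ref{gr} shows that $G\to\be_2$ along every ray inside the quadrants. Hence $G-\be_2$ is the sum of the Cauchy integrals of its jumps and a Cauchy integral over $|k|=R$. The jumps have a $t$-independent majorant in $L^2$. On the imaginary axis this follows from the Fej\'er--Riesz inequality.

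The Cauchy operator is bounded from $L^2$ of each ray to $L^2$ of the line $\Im k=2R$. So for large $R_1$, the parts of the rays beyond $R_1$ contribute a term with small $L^2$ norm on the line. The rest is $O(1/k)$ for $|k|>2R_1$. Both estimates are uniform in $t$.

Thus the functions $\varphi-\be_2$ have uniformly small $L^2$ tails on the line. They are also uniformly bounded in $\Im k>R$, so they form a normal family. This proves compactness in $H^2(\Im k>2R)$. It also gives $|\varphi-\be_2|\le C(\Im k-2R)^{-1/2}$, which determines $\kappa$.

If $u_0$ is regular, multiply $s$ by a rational function without zeros or poles in $\overline{\mathbb C_+}$ so that $a=1+O(k^{-2})$. Replace $\be_2$ by $\be_2+s_1/k$ in the definition of $G$ in $II$. All jumps are now $O(k^{-2})$. Hence $k(G-\be_2)$ converges along $\arg k=\pi/4$ uniformly in $t$. Since $m(k;t)=\varphi_1/\varphi_2$, the limit is identified by (\ref{mu}).
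\end{proof}

\section{Large-time asymptotics: outgoing initial data}

We first recall the stationary multi-solitons, or breathers \cite{FT87}. Let $\zeta_1,\dots,\zeta_J>0$ be distinct and let $\gamma_1,\dots,\gamma_J\ne0$. For each $(x,t)$ there is a unique pair of polynomials $p_1=p_{1,J-1}k^{J-1}+\dots$ and $p_2=k^J+\dots$ such that
\begin{equation}\label{sol}
\binom{p_2^*}{-p_1^*}=\gamma_j\ee^{-2\zeta_jx-4\ii\zeta_j^2t}\binom{p_1}{p_2}\quad\text{at }k=\ii\zeta_j,\quad j=1,\dots,J.
\end{equation}
One has $p_1p_1^*+p_2p_2^*=\prod(k^2+\zeta_j^2)$, so the coefficients are bounded. The function $u^{\rm br}:=2\ii p_{1,J-1}$ solves the NLS equation, and $\ee^{\ii kx+2\ii k^2t}p$ solves its Lax pair. Hence its Weyl function is $p_1/p_2$ at $x=0$. For $J=0$ we have $u^{\rm br}=0$, and for $J=1$
\begin{equation}\label{one}
u^{\rm br}=-\frac{2\zeta_1\ee^{4\ii\zeta_1^2t-\ii\arg\gamma_1}}{\cosh(2\zeta_1x-\log|\gamma_1|)} .
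\end{equation}

To find the parameters of the limit, introduce
$$
z=4k^2+q^2,\qquad D=\diag\{2k-\ii q,1\},\qquad \bT=D^{-1}TD,\qquad r(z)=\frac{m(k)}{2k-\ii q}.
$$
The quadrant $I$ becomes $\mathbb C_+$, and the ray $\ii[|q|/2,\infty)$ becomes $(-\infty,0]$. The off-diagonal entries in (\ref{T}) become $v$ and $-z\bar v$, as in the Kaup--Newell problem \cite{KN78}. Thus $\bT$ is entire in $z$, and
$$
(\bT f)^\sharp=\bT f^\sharp,\qquad\text{where } f^\sharp(z):=\big(\overline{f_2(\bar z)},\,-z\overline{f_1(\bar z)}\big)^\top .
$$

Let $\zeta_j$, $j\ge1$, be the zeros of $W$ in $(|q|/2,\infty)$, with multiplicities $n_j$. We number them so that $n_j$ is odd exactly for $j\le J$. Put $z_j=q^2-4\zeta_j^2$ and $l_j=\lfloor n_j/2\rfloor$. Let $n_0=1$ if $r$ has a pole at $z=0$, and $n_0=0$ otherwise. Define
$$
P(z):=z^{n_0}\prod_{j\ge1}(z-z_j)^{n_j}.
$$

\begin{lem}\label{AB}
The degree of $P$ is an even number $2n$. There is a vector $\bs=(B,A)^\top$, analytic in $\mathbb C_+$ and near $(-\infty,0]$, such that $B/A=r$,
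$$
\det(\bs^\sharp,\bs)=|A|^2+z|B|^2=P\quad\text{a.e. on }\mathbb R,
$$
and the components of $\bs/(z+\ii)^n$ are bounded in $\mathbb C_+$ and have no common inner factor. It is unique up to a unimodular constant.
\end{lem}

\begin{proof}
Near a point of $(-\infty,0]$ write $r=B_1/A_1$, with no common zeros. For $z<0$ we may take $(B_1,A_1)=(b,(2k-\ii q)a)$, and then $|A_1|^2+z|B_1|^2=(2\zeta-q)W(\zeta)$. At $z=0$ the left-hand side vanishes exactly when $n_0=1$, and the zero is then simple. So $P/(|A_1|^2+z|B_1|^2)$ is real-analytic and nonzero. It is positive for small $z>0$, and hence on all of $(-\infty,0]$. Since $z|r|^2\to0$ as $z\to-\infty$, the degree of $P$ is even.

Now write $r=B_0/A_0$ in $\mathbb C_+$, with bounded functions that have no common inner factor. Multiply both by the outer function with modulus $(P/(|A_0|^2+z|B_0|^2))^{1/2}$. The resulting vector $\bs$ is $O(|z+\ii|^n)$ on $\mathbb R$, and hence in $\mathbb C_+$ by Smirnov's theorem. Uniqueness follows from the inner--outer factorization.

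Since $r$ is meromorphic near $(-\infty,0]$, neither inner factor has a singularity there. So locally $\bs=f\cdot(B_1,A_1)^\top$, where $\log|f|$ is harmonic with real-analytic boundary values. The continuation follows by reflection.
\end{proof}

In step (ii) below we show that $A/z^n$ has a unimodular limit as $z\to q^2+\ii\infty$. We fix the constant by making this limit $1$. Since $|A|^2=-z|B|^2$ at $z_j$, both $A(z_j)$ and $B(z_j)$ are nonzero.

Multiple zeros are handled by the next lemma.

\begin{lem}\label{pade}
Let $t\to\infty$ along a sequence. Let analytic functions $f^t,g^t$ converge to $f,g$ uniformly near $w=0$, and suppose $f^t-\ee^{\ii wt}g^t=O(w^\nu)$ for each $t$. Put $l=\lfloor\nu/2\rfloor$. Then $f,g=O(w^l)$. If $\nu$ is odd, then also $f-(-1)^lg=O(w^{l+1})$.
\end{lem}

\begin{proof}
Consider $t^lf^t(\xi/t)$ and $t^lg^t(\xi/t)$. Their Taylor coefficients of order $l$ are bounded, and those of higher order tend to $0$. If $p,\tilde p$ are polynomials of degree less than $l$, then $p-\ee^{\ii\xi}\tilde p$ is annihilated by $\mathcal D=\partial_\xi^l(\partial_\xi-\ii)^l$. So its first $2l$ Taylor coefficients determine $p$ and $\tilde p$. It follows that the coefficients of order less than $l$ are bounded too. This gives $f,g=O(w^l)$.

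If $\nu=2l+1$, a subsequence yields polynomials $p,\tilde p$ of degree at most $l$ with $p-\ee^{\ii\xi}\tilde p=O(\xi^{2l+1})$. Their coefficients of order $l$ are those of $f$ and $g$. Applying $\mathcal D$ at $\xi=0$ gives $(-\ii)^lf^{(l)}(0)=\ii^lg^{(l)}(0)$.
\end{proof}

\begin{thm}\label{main}
Let $u$ be a global solution of (\ref{ibv}) with outgoing initial data. Let $u^{\rm br}$ be the breather (\ref{sol}) determined by the zeros $\zeta_1,\dots,\zeta_J>|q|/2$ of $W$ of odd multiplicity and by
\begin{equation}\label{gamma}
\gamma_j=\frac{(-1)^{l_j}\,\overline{A(z_j)}}{\ii\big(2\zeta_j-(-1)^Jq\big)B(z_j)} .
\end{equation}
Then $u^{\rm br}$ satisfies the Robin condition, and for every $L>0$
$$
\|u(\cdot,t)-u^{\rm br}(\cdot,t)\|_{L^2(0,L)}\to0,\qquad t\to\infty .
$$
If $u_0$ is regular, then also $u(0,t)-u^{\rm br}(0,t)\to0$.
\end{thm}

\begin{proof}
(i) \emph{Bounds.} Put
$$
\Phi(t,z)=\ee^{-2\ii k^2t}\bT\bs=\frac Aa D^{-1}\varphi,\qquad \Xi(t,z)=P\ee^{2\ii k^2t}\bT .
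$$
For $z>0$ we have $|\Phi_2|^2+z|\Phi_1|^2=P$. By Lemma \ref{apriori}, uniformly in $t$, $\Phi$ is locally bounded near $(-\infty,0]$ and is $O(|z|^n)$ as $z\to-\infty$. (At the poles of $a^{-1}D^{-1}$ we use the maximum principle.)

For fixed $t$, the function $\Phi/(z+\ii)^n$ has exponential type in $\mathbb C_+$ and is bounded on the half-line $\Re z=q^2$. The Phragm\'en--Lindel\"of principle therefore gives $|\Phi|\le C|z+\ii|^n$ in $\mathbb C_+$, with $C$ independent of $t$.

On $\mathbb R$ we have $A\bs^\sharp=P\be_1-z\bar B\bs$ and $B\bs^\sharp=-P\be_2+\bar A\bs$. Hence
\begin{equation}\label{jump}
A\Phi^\sharp=\Xi\be_1-z\bar B\,\ee^{4\ii k^2t}\Phi,\qquad B\Phi^\sharp=-\Xi\be_2+\bar A\,\ee^{4\ii k^2t}\Phi .
\end{equation}
So $\Xi$ has a $t$-independent polynomial bound on $\mathbb R$. By (\ref{growth}), the bound extends to $\mathbb C_+$.

(ii) \emph{Limit points are polynomials.} Take any sequence $t\to\infty$. Pass to a subsequence along which $\ee^{-4\ii\zeta_j^2t}\to\tau_j$, $\varphi-\be_2$ converges in $H^2(\Im k>\kappa)$, and $\Phi\to\Phi^\infty$, $\Xi\to\Xi^\infty$ locally uniformly. The boundary values of $\Phi$ and $\Xi$ then converge weakly-$*$ on bounded intervals.

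The function $\ee^{4\ii k^2t}\Phi$ obeys the same bound as $\Phi$ and tends to $0$ in $\mathbb C_+$. So its boundary values tend weakly-$*$ to $0$, and (\ref{jump}) becomes
$$
(\Phi^\infty)^\sharp=\frac{\Xi^\infty\be_1}{A}=-\frac{\Xi^\infty\be_2}{B}\quad\text{a.e. on }\mathbb R .
$$
(If $B\equiv0$, then $A$ is outer and the last expression is not needed.) Since $A$ and $B$ have no common inner factor, this quotient belongs to the Smirnov class. It is therefore polynomially bounded in $\mathbb C_+$. But $(\Phi^\infty)^\sharp$ is also analytic and polynomially bounded in $\mathbb C_-$. By the theorems of Morera and Liouville, $\Phi^\infty$ is a polynomial.

Near the negative axis, and hence everywhere, $\det((\Phi^\infty)^\sharp,\Phi^\infty)=P$. It follows that $\deg\Phi_1^\infty<n$ and that $\Phi_2^\infty$ has degree $n$ and a unimodular leading coefficient. Moreover, $\Phi_2^\infty(0)=0$ if $n_0=1$. By Lemma \ref{compact}, $a\Phi_2^\infty/A\to1$ as $z\to q^2+\ii\infty$. This justifies the normalization of $A$, which makes $\Phi_2^\infty$ monic.

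(iii) \emph{Identification.} Near $z_j$ we have $\bs^\sharp=c_j(z)\bs+O((z-z_j)^{n_j})$, where $c_j(z)=\overline{A(\bar z)}/B(z)$. Hence
$$
\Phi^\sharp=\ee^{\ii(z-z_j)t}\,\ee^{-4\ii\zeta_j^2t}c_j(z)\Phi+O((z-z_j)^{n_j}).
$$
By Lemma \ref{pade}, $\Phi^\infty=\prod_{j\ge1}(z-z_j)^{l_j}\hat\Phi$ with a polynomial vector $\hat\Phi$, and
\begin{equation}\label{int}
\hat\Phi^\sharp(z_j)=(-1)^{l_j}\tau_jc_j(z_j)\hat\Phi(z_j),\qquad j=1,\dots,J .
\end{equation}
Since $\deg P$ is even, $n_0\equiv J\pmod2$ and $\deg\hat\Phi_2=(J+n_0)/2$. So
$$
p(k):=2^{-J}(2k-\ii q)^{-n_0}D\hat\Phi
$$
is a polynomial in $k$, with $p_2$ monic of degree $J$ and $\deg p_1<J$. We also have
$$
\binom{p_2^*}{-p_1^*}=\frac{2^{-J}(2k+\ii q)^{-n_0}}{2k-\ii q}\,D\hat\Phi^\sharp .
$$
Therefore (\ref{int}) is exactly (\ref{sol}) at $x=0$, with the constants (\ref{gamma}) and with $\tau_j$ in place of $\ee^{-4\ii\zeta_j^2t}$.

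(iv) \emph{Conclusion.} The solution of (\ref{sol}) depends continuously on the $\tau_j$. So along our subsequence, the Weyl functions of $u(\cdot,t)$ and $u^{\rm br}(\cdot,t)$ both converge to $p_1/p_2$ in the norm $\|\cdot\|_\kappa$, for $\kappa$ large. The original sequence was arbitrary, so Lemma \ref{stab} gives the convergence in $L^2(0,L)$. The last statement of Lemma \ref{compact} gives the convergence at $x=0$.

Finally, for any $t_0$, Dirichlet's approximation theorem provides a sequence with $\tau_j=\ee^{-4\ii\zeta_j^2t_0}$. Hence the Weyl function of $u^{\rm br}(\cdot,t_0)$ is $2k-\ii q$ times an even function. Its expansion is $u^{\rm br}/(2\ii k)+u^{\rm br}_x/(4k^2)+\dots$, evaluated at $(0,t_0)$, and the Robin condition follows.
\end{proof}

The continuation of $m$ to $I$ cannot be dispensed with.

\begin{prop}\label{converse}
Let $u$ be any global solution of (\ref{ibv}). Suppose that $u(0,t)-u^{\rm br}(0,t)\to0$ for some breather, possibly zero, that satisfies the Robin condition. Then $m$ continues meromorphically to $I$.
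\end{prop}

\begin{proof}
At $x=0$, the matrix $M$ with columns $(p_2^*,-p_1^*)^\top$ and $p$ is bounded in $t$ together with its inverse, locally uniformly in $k\in I$. The substitution $\Psi=MY$ turns the equation in (\ref{T}) into $Y_t=(-2\ii k^2\sigma_3+o(1))Y$. Solving the Riccati equation for $Y_1/Y_2$ by contraction for large $t$, we get a decaying solution that is locally analytic in $k$. It is unique up to a factor. Let $\hat m(k)$ be the ratio of its components at $t=0$. This is an analytic map of $I$ to the Riemann sphere.

Since $v$ is bounded, the contraction also applies directly to (\ref{T}), for all $t\ge0$, in a quadrant $\{\Re k>C,\ \Im k>C\}$. There $|\hat m|\le1$ and $T(\hat m,1)^\top=O(1)$. By Lemma \ref{gr}, for every $t$,
$$
m-\hat m=\det\big(T(m,1)^\top,T(\hat m,1)^\top\big)=O(\ee^{-2|k|^2t})\quad\text{on }\arg k=\pi/4 .
$$
A bounded analytic function in a quadrant with this decay vanishes identically. So $m=\hat m$.
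\end{proof}

\begin{rem}
If $q>0$ and $m(\ii q/2)\ne0$, then $n_0=1$. So $J$ is odd and the limit is never zero.

Suppose $m$ is algebraic and analytic at infinity, as for finite-gap data. If it continues to $I\cup\ii[|q|/2,\infty)$ without branching, then $u_0$ is outgoing and regular. Indeed, take for $a$ a rational function that cancels the poles of $m$. If $m$ branches in $I$, Proposition \ref{converse} excludes a breather limit of the boundary values.
\end{rem}

\section{Oscillatory initial data: global solvability and rarefaction case ($\beta<0$)}

Consider the initial data
\begin{equation}\label{data}
u_0(x)=(\alpha+w(x))\ee^{-2\ii\beta x},\qquad w=w_1+\ii w_2\in H^1(0,\infty),
\end{equation}
with $w_1,w_2$ real. Following \cite{KSZ15}, let $u^p=\alpha\ee^{-2\ii\beta x+2\ii(\alpha^2-2\beta^2)t}$ and
$$
X=\sqrt{(k-\beta)^2+\alpha^2},\qquad \nu=\Big(\frac{k-\beta-\ii\alpha}{k-\beta+\ii\alpha}\Big)^{1/4},\qquad \mathcal E=\frac{\nu+\nu^{-1}}2E+\frac{\nu-\nu^{-1}}2\sigma_1 .
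$$
The cut is $\gamma=[\beta-\ii\alpha,\beta+\ii\alpha]$, and $X\sim k$, $\nu\to1$ at infinity. The matrix $\mathcal E$ is unitary for real $k\ne\beta$.

\begin{lem}\label{jost}
There is a vector $s=(b,a)^\top$ with $b/a=m$, analytic in $\mathbb C_+\setminus\gamma$ and bounded outside each neighborhood of $\gamma$. It satisfies $|s|\le1$ on $\mathbb R\setminus\{\beta\}$ and $s=\be_2+O(1/\Im k)$ as $\Im k\to\infty$. Moreover, $s-\be_2$ belongs to $L^2(\mathbb R)$ and to $H^2(\Im k>\kappa_0)$ for large $\kappa_0$.
\end{lem}

\begin{proof}
The substitution $\Psi=\ee^{-\ii\beta x\sigma_3}\mathcal EY$ turns (\ref{lax1}) at $t=0$ into
$$
Y_x=\begin{pmatrix}-\ii\Lambda&cw_1+\ii w_2\\-cw_1+\ii w_2&\ii\Lambda\end{pmatrix}Y,\qquad c=\frac{k-\beta}X,\quad\Lambda=X+\frac{\alpha w_1}X .
$$
Put $y=\ee^{-\ii\int_0^x\Lambda}Y$ and $\delta=\alpha|\Im X^{-1}|+|\Im c|$. Then
\begin{equation}\label{energy}
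\partial_x|y|^2\ge4\Im X\,|y_1|^2-4\delta|w||y_1||y|\ge-\vartheta|w|^2|y|^2,\qquad\vartheta:=\frac{\delta^2}{\Im X}.
\end{equation}
Outside a neighborhood of $\gamma$ we have $\Im X\ge C^{-1}\Im k$ and $\delta\le C\Im k/(1+|k|^2)$. Hence $\vartheta\le C\Im k/(1+|k|^2)$.

Truncate $w$ to a finite interval and take the solution with $y=\be_2$ for large $x$. By (\ref{energy}), $|y|^2\le\exp(\vartheta\|w\|_2^2)$. For large $\Im k$ we have $\Im\Lambda\ge\frac12\Im k$. The first equation of the system then gives $\|y_1\|_{2}+\|y_1\|_{\infty}\le C/\Im k$, and the second gives $|y_2-1|\le C/\Im k$.

These bounds do not depend on the truncation. By Montel's theorem we obtain a solution $y$ with the same bounds for the original $w$. Put $s=\mathcal Ey(0,k)$. The corresponding $\Psi$ decays for large $\Im k$, so $b/a=m$.

Let $D_R=\{k\in\mathbb C_+:|k|>R\}$ with $R$ large. In $D_R$, at $x=0$,
$$
|y-\be_2|^2=|y|^2-1+2\Re(1-y_2)\le C\Im(-1/k)+2\Re(1-y_2).
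$$
The right-hand side is harmonic and nonnegative, and it is $O(1/\Im k)$ on the imaginary axis. In the half-plane $\Im k>R$ it is therefore the Poisson integral of a finite measure. The same holds in $D_R$, after mapping it onto $\mathbb C_+$ by $k+R^2/k$. Since $\mathcal E=E+O(1/k)$, both integrability statements follow.
\end{proof}

\begin{thm}\label{global}
For all real $\beta$ and all data (\ref{data}), problem (\ref{ibv}) has a unique solution with $u-u^p\in C([0,\infty);H^1(0,\infty))$.
\end{thm}

\begin{proof}
Let $u^c$ be $u^p$ multiplied by a smooth function of $x$ that equals $0$ near $x=0$ and $1$ for $x\ge1$. Then $f=u-u^c$ must satisfy the Robin condition and
$$
\ii f_t+f_{xx}+2(|u|^2u-|u^c|^2u^c)=\varrho,
$$
where $\varrho$ is smooth and supported in $x\le1$. The Robin Laplacian is self-adjoint, and its form domain $H^1$ is an algebra. So there is a unique maximal solution on an interval $[0,t_*)$, and $\|f\|_{H^1}$ is unbounded if $t_*<\infty$. Assume $t_*<\infty$. The constants below are independent of $x\ge0$ and $t<t_*$.

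(i) \emph{The local mass is bounded.} In $D_R$ define
$$
\varphi_+=\ee^{-\ii\Theta}FTs,\qquad\varphi_-=\frac{\ee^{\ii\Theta}FTs^\flat}{2k-\ii q},\qquad\Theta=\int_0^x\Lambda+2k^2t .
$$
For fixed $(x,t)$ both vectors are bounded. This follows as at the start of the proof of Lemma \ref{apriori}, using (\ref{psi}) for $\varphi_+$ and $\|\ee^{\ii kx}F\|\le1$ for $\varphi_-$. On $\mathbb R$ we have $|\varphi_\pm|\le1$.

At $t=0$ we have $|\varphi_\pm|\le C$. For $\varphi_-$ this follows from the analogue of (\ref{energy}) for $\tilde y=\ee^{\ii\int_0^x\Lambda}Y$, namely $\partial_x|\tilde y|^2\le\vartheta|w|^2|\tilde y|^2$.

The bounded function $a_e=\det(\varphi_-,\varphi_+)$ does not depend on $(x,t)$, and $a_e(\ii\zeta)=1+O(1/\zeta)$. Its zeros are countable, and its nontangential limits are nonzero almost everywhere. So $|a_e|$ is bounded below on the upper semicircle $|k|=R'$ for some $R'>R$.

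Let $K$ be the maximum on $|k|=R$ of the norm of the entire matrix $S=F(x,t,k)T(t,k)F^{-1}(x,0,k)$. We have $\varphi_\pm|_t=\ee^{\mp2\ii k^2t}S\varphi_\pm|_{t=0}$. The two-constants theorem gives
$$
|\varphi_\pm|\le(CK)^{\varpi(k)},
$$
where $\varpi$ is the harmonic measure of the semicircle $|k|=R$ in $D_R$. On $|k|=R'$ we have $\varpi\le\theta<1$, and solving for $S$ gives $\|S\|\le CK^\theta$. Since $\|S(\bar k)\|=\|S(k)\|$, the maximum principle gives $K\le CK^\theta$. So $K\le C$.

Now $\varpi(\ii\zeta)=O(1/\zeta)$ and $|\varphi_-||\varphi_+|\ge|a_e|$. Hence $\big|\log|\varphi_+(x,t,\ii\zeta)|\big|\le C/\zeta$ for large $\zeta$. Compare the points $x$ and $x+1$ by (\ref{psi}), noting that $\Im(\Lambda-k)=O(1/\zeta)$ at $k=\ii\zeta$. Letting $\zeta\to\infty$ and using (\ref{mu}), we obtain $\int_x^{x+1}|u|^2\le C$.

(ii) \emph{The $H^1$ norm is bounded.} By (i) and the Sobolev inequality on unit intervals, $\|f\|_4^4\le C\|f\|_2\|f\|_{H^1}$. The Hamiltonian of the equation for $f$ is
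$$
\mathcal H=\|f_x\|_2^2-q|f(0)|^2-\int\big(|u|^4-|u^c|^4-4|u^c|^2\Re(\overline{u^c}f)\big)+2\Re\int\bar\varrho f .
$$
For large $C_1$, the quantity $\mathcal H+C_1(1+\|f\|_2^2)$ is therefore comparable to $1+\|f\|^2_{H^1}$. Only the explicit dependence on $t$ contributes to $\dd\mathcal H/\dd t$. So the derivative of this quantity is at most
$$
C(1+\|f\|_2^2+\|f\|_3^3)\le C(1+\|f\|_{H^1}^2).
$$
By Gronwall's inequality $\|f\|_{H^1}$ is bounded, a contradiction.
\end{proof}

\begin{thm}\label{rare}
Let $\beta<0$. Then all data (\ref{data}) are outgoing, and the solution converges in $L^2(0,L)$, for every $L$, to the breather of Theorem \ref{main}. If $w=0$, the convergence also holds at $x=0$. In that case $u^{\rm br}=0$ for $q<0$, while for $q>0$
$$
u^{\rm br}(x,t)=\frac{2\zeta\,\ee^{4\ii\zeta^2t+\ii\eta}}{\cosh\big(2\zeta x+\operatorname{artanh}\frac q{2\zeta}\big)},\qquad 4\zeta^2=q^2+\rho^2,\qquad\rho=\frac{2\alpha q}{\sqrt{q^2+4\beta^2}} .
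$$
In particular, $|u(0,t)|\to\rho$. The phase is
$$
\eta=\arg(-m(\ii\zeta))+\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\log\frac{z+|2k+\ii q|^2|m(k)|^2}{z+\rho^2}\,\frac{\dd z}{z+\rho^2},
$$
where $m=-\ii\alpha/(k-\beta+X)$ and $k=\frac12\sqrt{z-q^2}\in\partial I$.
\end{thm}

\begin{proof}
The first statement follows from Lemma \ref{jost} and Theorems \ref{main} and \ref{global}, since $\gamma$ lies in the left half-plane.

For $w=0$, the Riccati equation gives
\begin{equation}\label{quad}
\alpha m^2-2\ii(k-\beta)m+\alpha=0 .
\end{equation}
So $m$ is as stated, and the choice $s=(m,1)^\top$ shows that $u_0$ is regular. Write $|m(\ii\zeta)|=\ee^{-\sigma}$ with $\sigma>0$. By (\ref{quad}),
$$
\frac{\beta^2}{\sinh^2\sigma}+\frac{\zeta^2}{\cosh^2\sigma}=\alpha^2 ,
$$
and the left-hand side has a negative derivative in $\sigma$. The equation $W(\zeta)=0$ means $\tanh\sigma=q/(2\zeta)$. This is impossible for $q<0$. For $q>0$ it is equivalent, multiplicities included, to
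$$
(4\zeta^2-q^2)\Big(\frac{\beta^2}{q^2}+\frac14\Big)=\alpha^2 .
$$
Thus $P=1$ for $q<0$, and $P=z(z+\rho^2)$ for $q>0$.

In the second case $r$ belongs to the Smirnov class, so $A$ is outer, and
$$
|A/z|^2=\frac{z+\rho^2}{z+|2k+\ii q|^2|m|^2}\quad\text{on }\mathbb R .
$$
By (\ref{gamma}) and (\ref{one}), $|\gamma_1|^2=(2\zeta-q)/(2\zeta+q)$ and $\eta=\arg(-m(\ii\zeta))+2\arg A(-\rho^2)$. The Plemelj formula for $\log(A/z)$ gives the stated integral.
\end{proof}

\begin{rem}
In \cite[Section 5]{KSZ15}, the position and the phase of the soliton are read off from the residue conditions alone. The formulas above also account for the continuous spectrum. The shift $\operatorname{artanh}(q/2\zeta)$ is the only one compatible with the boundary condition.
\end{rem}

\section{Large-time asymptotics: shock case ($\beta>0$)}

Let $u_0=\alpha\ee^{-2\ii\beta x}$ with $\beta>0$. Now $m$ branches at $\beta+\ii\alpha\in I$, so by Proposition \ref{converse} the boundary values do not approach a breather. In the $z$-plane the branch point is $d+\ii h$, where
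$$
d=q^2+4\beta^2-4\alpha^2,\qquad h=8\alpha\beta .
$$
Put $\omega=q^2-d=4(\alpha^2-\beta^2)$.

\begin{thm}\label{shock}
Let $u$ be the solution of (\ref{ibv}) with $u_0=\alpha\ee^{-2\ii\beta x}$, where $\beta>0$ and $d>0$.
\begin{itemize}
\item If $q<0$, then $\ee^{-\ii\omega t}u(x,t)$ converges, in $L^2(0,L)$ for every $L$ and at $x=0$, to
$$
\tilde u(x)=2\alpha\ee^{\ii\eta}\operatorname{cn}\Big(2\sqrt{\alpha^2+\beta^2}\,(x+x_0),\ \frac{\alpha}{\sqrt{\alpha^2+\beta^2}}\Big).
$$
Here $\eta$ and $x_0$ are real, $\tilde u'(0)+q\tilde u(0)=0$, and $|\tilde u(0)|^2=\frac12(\sqrt{d^2+h^2}-d)$.
\item If $q>0$, there are functions $\tilde u(x,t)$ and $\tilde v(t)$, periodic in $t$ with period $2\pi/\lambda$, where
$$
\lambda=q^2+4\beta^2+\frac{16\alpha^2\beta^2}{q^2+4\beta^2},
$$
such that $\ee^{-\ii\omega t}u-\tilde u\to0$ in $L^2(0,L)$ for every $L$ and $\ee^{-\ii\omega t}u(0,t)-\tilde v(t)\to0$. The function $\tilde v$ is not constant.
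\end{itemize}
\end{thm}

\begin{proof}
Let $g=\sqrt{(z-d)^2+h^2}\sim z-d$, with the cut $\Sigma=[d-\ii h,d+\ii h]$. It maps $\Pi=\mathbb C_+\setminus\Sigma$ conformally onto $\mathbb C_+$. The two sides of the slit go to $[-h,h]$, and $g_+=-g_-$.

Continue $m$ from infinity to $\Pi$. By (\ref{quad}), $m_+m_-=1$ on the slit. So $m$ continues across $-h<g<h$ by $m(g)=1/m(-g)$, and $|m_+-m_-|$ is comparable to $|g|$. Take $s=(m,1)^\top$. The zeros of $W$, and hence $P$, are as in the proof of Theorem \ref{rare}. Redefine
$$
\varphi:=\ee^{-\ii gt/2}\ee^{-\ii\omega t\sigma_3/2}Ts .
$$
Then $\varphi_1/\varphi_2$ is the Weyl function of $\ee^{-\ii\omega t}u(\cdot,t)$, and $\varphi\to\be_2$ as $\Im k\to\infty$.

(i) \emph{Bounds.} Choose $\zeta_0$ so that $z_0=q^2-4\zeta_0^2\in(0,d)$, and put $g_0=g(z_0)<-h$. The function
$$
Z(g)=\frac{(g-g_0)(g-h)}{g+h}
$$
maps $\mathbb C_+$ to itself. It is negative exactly on $(-\infty,g_0)\cup(-h,h)$.

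For small $\epsilon$, the vector $\varphi$ is analytic in the domain $\{0<\arg Z<\pi+\epsilon\}$ of the $g$-plane. Its supremum $K$ there is finite for fixed $t$, as before. The real part of the boundary corresponds to $z\ge z_0$, where (\ref{bdd}) applies. The rest consists of two arcs in $\mathbb C_-$: an arc $\Gamma'$ from $g_0$ to $\infty$, and an arc $\Gamma''$ from $-h$ to $h$. Their harmonic measure is $\arg Z/(\pi+\epsilon)$, so $|\varphi|\le CK^\theta$ for $\Im g\ge0$.

On the slit, $T=(Ts_+,Ts_-)(s_+,s_-)^{-1}$, so $\|T\|\le CK^\theta/|g|$. For $z\le z_0$ we estimate $T$ as in Lemma \ref{apriori}. The Phragm\'en--Lindel\"of principle gives
\begin{equation}\label{Tshock}
\Big\|\frac{g\,Q}{g+\ii}\,\ee^{\ii gt/2}T\Big\|\le CK^\theta\quad\text{in }\Pi .
\end{equation}
We transfer this bound to $\Gamma'$ by (\ref{sym}), and to $\Gamma''$ by the evenness of $T$ in $g$ across $(-h,h)$. It follows that $K\le CK^\theta$, so $K\le C$. The proof of Lemma \ref{compact} involves only large $|k|$ and applies unchanged.

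(ii) \emph{The limiting RH problem.} Let $A$ be the outer function in $\mathbb C_+$ with $|A|^2=P/(1+z|r|^2)$ on $\mathbb R$ and $A/z^n\to1$, where $2n=\deg P$. Then $A/z^n$ is bounded above and below, and it continues across $(-\infty,0]$. Put $B=rA$, $\bs=(B,A)^\top$ and
$$
\Phi=AD^{-1}\varphi,\qquad \Xi=\frac PA\,\ee^{\ii gt/2}\ee^{-\ii\omega t\sigma_3/2}\bT\be_1 .
$$
As in (\ref{jump}), and since $\bs_+-\bs_-=A(r_+-r_-)\be_1$, we have
\begin{align*}
\Phi^\sharp&=\Xi-z\bar BA^{-1}\ee^{\ii gt}\Phi&&\text{on }\mathbb R,\\
\Phi_\pm&=\pm\varkappa\,\Xi_\mp+\ee^{\ii g_\mp t}\Phi_\mp&&\text{on the slit,}
\end{align*}
where $\varkappa=A^2(r_+-r_-)/P$. By (i), these identities and (\ref{growth}), the vectors $\Phi$ and $g\Xi$ have $t$-independent polynomial bounds in $\Pi$.

Along a subsequence of any sequence $t\to\infty$, both vectors converge, and the terms with $\ee^{\ii gt}$ vanish weakly-$*$. In the limit $(\Phi^\infty)^\sharp=\Xi^\infty$ on $\mathbb R$. Hence $M=((\Phi^\infty)^\sharp,\Phi^\infty)$ is analytic in $\mathbb C\setminus\Sigma$, $\det M=P$, and
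$$
M_+=M_-\begin{pmatrix}0&\varkappa\\-\varkappa^{-1}&0\end{pmatrix}\quad\text{on }\Sigma\cap\mathbb C_+ .
$$
The jump on $\Sigma\cap\mathbb C_-$ follows by symmetry. The matrix $M$ is bounded near $z=d$. At each end of $\Sigma$, one column is bounded and the other is $O(1/g)$. At infinity, Lemma \ref{compact} gives $\Phi_2^\infty\sim z^n$ and $\Phi_1^\infty=O(z^{n-1})$.

If $q>0$, there are two more conditions. The first column of $M$ vanishes at $z=0$. At $z_1=-\rho^2$, a computation gives $g(z_1)=-\lambda$, and so
\begin{equation}\label{tau}
(\Phi^\infty)^\sharp(z_1)=\tau\,\frac{\overline{A(z_1)}}{B(z_1)}\,\Phi^\infty(z_1),\qquad\tau=\lim\ee^{-\ii\lambda t}.
\end{equation}

Let $M$ and $\tilde M$ be two limit points, with the same $\tau$ if $q>0$. Then $M\tilde M^{-1}$ has no jump. It is $O(1/g)$ at the ends of $\Sigma$ and regular at the zeros of $P$. So it is entire. Its first row tends to $(1,0)$ at infinity, so the first rows of $M$ and $\tilde M$ coincide. They determine $\Phi^\infty$, and hence $M=\tilde M$.

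By Lemmas \ref{stab} and \ref{compact}, $\ee^{-\ii\omega t}u$ therefore converges, in $L^2(0,L)$ and at $x=0$. For $q<0$ this holds as $t\to\infty$. For $q>0$ it holds along every sequence with $\ee^{-\ii\lambda t}\to\tau$. The limit depends only on $\tau$, and a diagonal argument shows that it is continuous in $\tau$. Setting $\tau=\ee^{-\ii\lambda t}$ defines $\tilde u$, $\tilde v$ and $\Phi^\infty(t,z)$.

(iii) \emph{Identification.} Passing to the limit in (\ref{T}) gives
\begin{equation}\label{limode}
\partial_t\Phi^\infty=\Big(\tilde V-\frac{\ii g}2E\Big)\Phi^\infty,\qquad
\tilde V=-\frac\ii2\big(z-d-2|\tilde v|^2\big)\sigma_3+\begin{pmatrix}0&\tilde v\\-z\bar{\tilde v}&0\end{pmatrix}.
\end{equation}

Let $q<0$. Then $\tilde v$ and $\Phi^\infty$ are constant in $t$, so $\ii g/2$ is an eigenvalue of $\tilde V$. This gives $4|\tilde v|^2(|\tilde v|^2+d)=h^2$, which is the stated boundary amplitude.

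Let $u^s$ solve $u^s_{xx}=\omega u^s-2|u^s|^2u^s$ with $u^s(0)=\tilde v$ and $u^s_x(0)=-q\tilde v$. It is real up to a constant phase, and its first integral is
$$
|u^s_x|^2=(4\alpha^2-|u^s|^2)(4\beta^2+|u^s|^2).
$$
So $u^s$ is the stated cnoidal wave. Apply Lemma \ref{gr} to the solution $\ee^{\ii\omega t}u^s$. It shows that $D^{-1}(m^s,1)^\top$ is an eigenvector of $\tilde V$, where $m^s$ is the Weyl function of $u^s$. Only one eigendirection of $\tilde V$ tends to that of $\be_2$ as $z\to\infty$. Hence $m^s=(2k-\ii q)\Phi_1^\infty/\Phi_2^\infty$, and Lemma \ref{stab} gives $\tilde u=u^s$.

Let $q>0$, and suppose that $\tilde v$ is constant. For $z\in\Pi$, the trace $-\ii g$ of the matrix in (\ref{limode}) has nonzero real part. So at most one eigenvalue is imaginary, and it is simple. The periodic solution $\Phi^\infty$ therefore has the form $\ee^{\ii\xi t}\Phi^\infty(0,z)$ with $\xi\in\lambda\mathbb Z$. By continuity $\xi$ does not depend on $z$, and the normalization at infinity forces $\xi=0$. Thus $\Phi^\infty$ is independent of $\tau$, and (\ref{tau}) gives $M(z_1)=0$. This is impossible, because $z_1$ is a simple zero of $\det M$.
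\end{proof}

\end{document}
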